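\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\def\K{\mathbb K}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\uu{\mathfrak u}
\def\bb{\mathfrak b}
\def\cc{\mathbf c}
\def\om{\omega}
\def\ot{\otimes}
\def\ep{\epsilon}
\def\vn{\varepsilon}
\def\pa{\partial}
\def\uD{\underline\Delta}
\def\ad{\operatorname{ad}}
\def\id{\operatorname{id}}
\newcommand{\pt}[1]{\medskip\noindent{\it #1.}}

\begin{document}

\title[Skew derivations and restricted quantum groups]
{Skew Derivations and Restricted\\ Two-parameter Quantum Groups of Type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 17B37; Secondary 16T05}
\keywords{Lyndon basis, skew derivation, restricted two-parameter quantum group, ribbon Hopf algebra.}

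\begin{abstract}
We give a short proof of the theorem of Hu and Wang that the $\ell$th powers of the root vectors of $U_{r,s}(\mathfrak{so}_{2n+1})$ are central and define a finite-dimensional quotient Hopf algebra. A dimension count shows that the joint kernel of the skew derivations lies in degrees divisible by $\ell$, and centrality follows for degree reasons. Two families of commutation relations suffice, and the PBW basis is proved along the way. The isomorphisms, the Drinfel'd double structure, the integrals and the ribbon criterion are recovered as applications.
\end{abstract}
\maketitle

\section{Introduction}

\noindent{\it 1.1.} Restricted two-parameter quantum groups were introduced in type $A$ by Benkart-Witherspoon \cite{BW}. Starting from the Hopf algebra $U=U_{r,s}(\mathfrak{so}_{2n+1})$ of Bergeron-Gao-Hu \cite{BGH}, Hu-Wang \cite{HW} carried the construction over to type $B$. Their main theorem (\cite[Theorem 4.2]{HW}, together with the central elements of their Section 3) concerns $\ell$th roots of unity $r,s$, with $\ell$ odd. It says that the $\ell$th powers of the root vectors and the elements $\om_i^\ell-1$, $\om_i'^\ell-1$ are central and generate a Hopf ideal, with quotient of dimension $\ell^{2n^2+2n}$. Their proof quotes the PBW basis. It then passes through more than forty families of commutation relations and through multinomial expansions of coproducts.

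The other proofs known to us use Lusztig's symmetries or the quantum Frobenius map. The one-parameter theorem goes back to De Concini-Kac-Procesi \cite{DKP}, and it can be transported to several parameters by twisting \cite{AS,GG}. Harper-Kerler \cite{HK} avoid the Poisson structures of \cite{DKP} by working with the braid group action, and Losev-Tsymbaliuk-Vu \cite{LTV} use duality with the Frobenius map. Closest to this paper is the work of Angiono \cite{A}. Using Lusztig isomorphisms, he shows in much greater generality that the powers of root vectors are skew-central, and then that they generate the joint kernel $Z$ of the skew derivations.

\pt{1.2} We take these two steps in the opposite order. A dimension count determines $Z$ and shows that its degrees are divisible by $\ell$. Commuting an element of $Z$ with a generator changes its degree by a simple root and gives another element of $Z$, which must therefore be zero. The Hopf ideal property then follows from coassociativity. We use no symmetries of Lusztig type, no twisting and no Frobenius map, and we never compute the coproduct of a non-simple root vector. The only result imported into the proof is the triangular decomposition of $U$.

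Several ingredients are borrowed. The PBW theorem for these Lyndon words \cite{LR} is due to Kharchenko \cite{K1}. The indexing of the root vectors, and the fact that the derivations treat each of them as a single word, are in \cite{K2}. Lemma \ref{tri} is the leading-word argument for shuffles of Radford, Rosso and Leclerc \cite{Ra,Ro,Le}; see \cite{MT} for two parameters. The count in Proposition \ref{ker} is an elementary case of the familiar freeness of a connected Hopf algebra over its coinvariants. We prove all of these in the form needed.

One hypothesis should be made explicit. The condition that $rs^{-1}$ have order $\ell$ is imposed in \cite{HW} only from Section 5 on, although later accounts such as \cite{HX} put it in the definition. It is already needed in their Theorem 4.2: we show that the ideal is a Hopf ideal \emph{if and only if} this condition holds. We also allow even $\ell$.

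\pt{1.3} Section 2 establishes three identities for root vectors. Section 3 derives the PBW basis and the central elements, and Section 4 finishes the proof of the main theorem (Theorem \ref{main}). Sections 5, 6 and 7 are applications. They recover the type $B$ results of \cite{HW} on isomorphisms, on the Drinfel'd double, and on integrals and ribbon elements.

\section{$U_{r,s}(\mathfrak{so}_{2n+1})$ and its root vectors}

\noindent{\it 2.1.} Let $n\ge2$, let $\K$ be a subfield of $\mathbb C$, and let $r,s\in\K^*$. Put $q=rs^{-1}$. As in \cite{HW}, we assume $q^3\ne1$ and $q^4\ne1$. Let $\ep_1,\dots,\ep_n$ be orthonormal. The simple roots are $\alpha_i=\ep_i-\ep_{i+1}$ $(i<n)$ and $\alpha_n=\ep_n$; they span the root lattice $Q$. Put $r_i=r^{(\alpha_i,\alpha_i)}$, $s_i=s^{(\alpha_i,\alpha_i)}$, and
\[
q_{ii}=r_is_i^{-1},\qquad q_{i,i+1}=s^2,\qquad q_{i+1,i}=r^{-2},\qquad q_{ij}=1\quad(|i-j|>1).
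\]
Thus $q_{ij}$ is the constant $\langle\om_j',\om_i\rangle$ of \cite{HW}. The bicharacter $\chi$ of $Q$ with $\chi(\alpha_i,\alpha_j)=q_{ij}$ satisfies
\begin{equation}\label{chi}
q_\mu:=\chi(\mu,\mu)=q^{(\mu,\mu)},\qquad \chi(\mu,\nu)\chi(\nu,\mu)=q^{2(\mu,\nu)}.
\end{equation}
We write $|x|$ for the degree of a homogeneous element, and $\chi(x,y)$ for $\chi(|x|,|y|)$. We also put $(m)_p=1+p+\dots+p^{m-1}$ and $(m)_p!=(1)_p\cdots(m)_p$.

\begin{defi}[\cite{BGH}]
The $Q$-graded Hopf algebra $U=U_{r,s}$ is generated by $e_i$ of degree $\alpha_i$, $f_i$ of degree $-\alpha_i$, and commuting group-like elements $\om_i^{\pm1},\om_i'^{\pm1}$ of degree $0$ $(1\le i\le n)$, with
\begin{gather}
\Delta(e_i)=e_i\ot1+\om_i\ot e_i,\qquad \Delta(f_i)=1\ot f_i+f_i\ot\om_i',\notag\\
\om_ix\om_i^{-1}=\chi(e_i,x)\,x,\qquad \om_i'x\om_i'^{-1}=\chi(x,e_i)^{-1}x\qquad(x=e_j,f_j),\notag\\
e_if_j-f_je_i=\delta_{ij}\,(\om_i-\om_i')/(r_i-s_i),\label{ef}\\
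(\ad_le_i)^{N_{ij}}(e_j)=0=(\ad_rf_i)^{N_{ij}}(f_j)\qquad(i\ne j).\notag
\end{gather}
Here $N_{ij}=1-2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$, $\ad_lh(x)=\sum h_{(1)}xS(h_{(2)})$ and $\ad_rh(x)=\sum S(h_{(1)})xh_{(2)}$.
\end{defi}

Let $U^+$ and $U^-$ be the subalgebras generated by the $e_i$ and by the $f_i$. We use the triangular decomposition \cite[Theorem 2.5, Corollary 2.6]{BGH}: multiplication identifies $U$ with $U^+\ot U^0\ot U^-$, where $U^0=\K[\om_i^{\pm1},\om_i'^{\pm1}]$, and $U^+$ is presented by the Serre relations for the $e_i$. If $L_i,R_i$ denote left and right multiplication by $e_i$, these relations read
\begin{equation}\label{serre}
\prod_{t=0}^{N_{ij}-1}\bigl(L_i-q_{ij}q_{ii}^tR_i\bigr)(e_j)=0 .
\end{equation}
Every monomial $e_i^te_je_i^{N_{ij}-t}$ has a nonzero coefficient here. Indeed, up to sign and powers of $r,s$, the coefficient is $1$, $1+q^2$ or $1+q+q^2$.

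The exchange $e_i\leftrightarrow f_i$, $\om_i\leftrightarrow\om_i'$ defines a $\K$-linear bijection $\tau:U_{s,r}\to U_{r,s}$ that reverses products and coproducts and commutes with $S$. All our hypotheses are symmetric in $r$ and $s$, so $\tau$ transfers statements about $U^+$ to $U^-$.

\pt{2.2} For $\mu=\sum\mu_i\alpha_i$ put $\om_\mu=\prod\om_i^{\mu_i}$ and $\om'_\mu=\prod\om_i'^{\mu_i}$. The coproduct of $x\in U^+$ has the form $\sum x'\om_{|x''|}\ot x''$ with $x',x''\in U^+$ homogeneous, and $\uD x=\sum x'\ot x''$ is again coassociative. Let $e_k^*$ be the functional that takes the coefficient of $e_k$. The \emph{skew derivations} of $U^+$ are
\[
\pa_k=(e_k^*\ot\id)\uD,\qquad \pa_k'=(\id\ot e_k^*)\uD .
\]
They have degree $-\alpha_k$, and they have the following standard properties:
\begin{gather}
\pa_k(xy)=\pa_k(x)y+\chi(x,e_k)\,x\pa_k(y),\label{leib}\\
\pa_k\pa_j'=\pa_j'\pa_k,\qquad \uD\,\pa_k=(\pa_k\ot\id)\uD,\label{coass}\\
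(r_k-s_k)(xf_k-f_kx)=\pa_k'(x)\om_k-\om_k'\pa_k(x).\label{comm}
\end{gather}
Multiplicativity of $\Delta$ gives \eqref{leib}, and likewise $\pa_k'(xy)=x\pa_k'(y)+\chi(e_k,y)\pa_k'(x)y$. Coassociativity gives \eqref{coass}. Both sides of \eqref{comm} are derivations in $x$, and they agree on the $e_j$.

For homogeneous $x,y\in U^+$ put
\[
[x,y]=xy-\chi(y,x)^{-1}yx .
\]
The right action $x\triangleleft h=\sum S^{-1}(h_{(2)})\,x\,h_{(1)}$ of $U$ on itself satisfies $x\triangleleft e_k=[x,e_k]$. Expanding the brackets, and using \eqref{chi} and \eqref{leib}, we get
\begin{gather}
[xy,e_k]=x[y,e_k]+\chi(e_k,y)^{-1}[x,e_k]\,y,\label{leib2}\\
\pa_k[x,e_a]=[\pa_kx,e_a]+\delta_{ka}\,\chi(e_a,x)^{-1}\bigl(q^{2(|x|,\alpha_a)}-1\bigr)x.\label{dbr}
\end{gather}
Also, \eqref{serre} is equivalent to $e_j\triangleleft e_i^{N_{ij}}=0$.

\pt{2.3} Let $a_1,\dots,a_{2n}$ be the sequence $1,2,\dots,n,n,\dots,2,1$. For $1\le i\le j\le 2n-i$ define a word and a root vector by
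\[
w_{i,j}=a_ia_{i+1}\cdots a_j,\qquad \E_{i,i}=e_i,\qquad \E_{i,j}=[\E_{i,j-1},e_{a_j}] .
\]
We set $\E_{i,i-1}=1$. Note that \emph{the first letter $i$ of $w_{i,j}$ is smaller than all its other letters}.

With the conventions $\ep_{n+1}=0$ and $\ep_{2n+2-t}=-\ep_t$, we have $\alpha_{a_j}=\ep_j-\ep_{j+1}$ and $|\E_{i,j}|=\ep_i-\ep_{j+1}$. These degrees are the $n^2$ positive roots $\beta$, so we also write $w_\beta$ and $\E_\beta$. We order the roots lexicographically by $(i,j)$. Let $\F_\beta$ be the image under $\tau$ of the root vector $\E_\beta$ of $U_{s,r}$.

\smallskip\noindent{\it Remark.} This is the ordering of \cite{HW}, and these are its root vectors, with $\E_{i,2n+1-j}$ written there as $\E_{i,j'}$. For $j\le n$ the brackets in \cite{HW} are nested from the right. This makes no difference, since $[[x,y],z]=[x,[y,z]]$ when $xz=zx$ and $\chi(x,z)=\chi(z,x)=1$.

\pt{2.4} For a word $w=k_1\cdots k_t$ put $e_w=e_{k_1}\cdots e_{k_t}$ and $\pa_w=\pa_{k_1}\cdots\pa_{k_t}$. The next two lemmas contain all the commutation relations that we need.

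\begin{lemm}\label{path}
If $k>i$ and $k\ne a_{j+1}$, then $[\E_{i,j},e_k]=0$.
\end{lemm}

\begin{proof}
Let $u$ be a word in letters greater than $i$. We show by induction on its length that $e_i\triangleleft e_u=0$ unless $iu$ is one of the $w_{i,j}$. By induction we may assume that $iu=w_{i,j}k$ with $k\ne a_{j+1}$. Then $|k-a_j|>1$, or $k=a_j$, or $k=a_{j-1}$. Hence $iu$ ends with a word $v$ from the list
\begin{gather*}
a\,k\quad(|a-k|>1),\qquad a\,k\,k\ \text{ or }\ k\,a\,k\quad(|a-k|=1,\ k<n),\\
(n{-}1)\,n\,n\,n,\qquad n\,n\,(n{-}1)\,n .
\end{gather*}
In each case $e_v$ occurs in a Serre relation.

If $v=iu$, then $e_i\triangleleft e_u=e_i\triangleleft e_k^{N_{ki}}=0$. Otherwise $u=u'v$, and the Serre relation expresses $e_v$ as a combination of monomials $e_{v'}$, where $v'\neq v$ is a rearrangement of $v$. Such a $v'$ already differs from $v$ before its last letter. So $iu'v'$ with its last letter removed is not $w_{i,j}$, and $e_i\triangleleft e_{u'v'}=0$ by induction.
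\end{proof}

\begin{lemm}\label{adj}
$[\E_{i,j-1},\E_{i,j}]=0$ for $i<j\le 2n-i$.
\end{lemm}

\begin{proof}
For $j=i+1$ this is the Serre relation $(L_i-s^2R_i)(L_i-r^2R_i)e_{i+1}=0$. Let $x,y,z$ be $\E_{i,j-1},\E_{i,j},\E_{i,j+1}$, where $j>i$, and assume $[x,y]=0$. We must show $[y,z]=0$.

Suppose $j\ne n$, and put $a=a_j$, $b=a_{j+1}$. Lemma \ref{path} gives $[x,e_b]=0$ and $[z,e_a]=0$. By \eqref{leib2}, the first of these yields $[x,z]=[x,y]\triangleleft e_b=0$. Since $(\alpha_a,|z|)=-(\ep_j,\ep_{j+2})=0$, the second is equivalent by \eqref{chi} to $[e_a,z]=0$. As $y$ is a combination of $xe_a$ and $e_ax$, we get $[y,z]=0$.

Suppose $j=n$. Then $e_n$ acts by $x\mapsto y\mapsto z\mapsto0$, and $\chi(e_n,\cdot)^{-1}$ takes the values $r^2,rs,s^2$ on $x,y,z$. Moreover $[x,y]=xy-s^2yx$ and $[y,z]=yz-s^2zy$. Applying \eqref{leib2} twice gives
\[
0=[x,y]\triangleleft e_n^2=\bigl(xz+(rs-s^2)y^2-r^2s^2zx\bigr)\triangleleft e_n=rs\,[y,z].\qedhere
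\]
\end{proof}

\begin{lemm}\label{der}
For $\beta=|\E_{i,j}|$ there is $\kappa_{i,j}\in\K^*$ such that, for all $m\ge1$,
\[
\pa_k(\E_{i,j}^m)=\delta_{k,a_j}\,\kappa_{i,j}\,(m)_{q_\beta}\,\E_{i,j-1}\E_{i,j}^{m-1}.
\]
\end{lemm}

\begin{proof}
Take $m=1$ first. The case $j=i$ is clear. For $j>i$, use induction and \eqref{dbr} with $x=\E_{i,j-1}$ and $a=a_j$, so that $(|x|,\alpha_a)=-(\ep_j,\ep_j)$. If $j\ne n+1$, the first term of \eqref{dbr} is a multiple of $[\E_{i,j-2},e_{a_j}]$. This vanishes by Lemma \ref{path} (trivially if $j=i+1$), and the second term is a nonzero multiple of $\delta_{ka}x$. If $j=n+1$, the second term vanishes and the first is $\delta_{kn}\kappa_{i,n}\E_{i,n}$.

For general $m$, expand by \eqref{leib} and move $\E_{i,j-1}$ to the left by Lemma \ref{adj}. Each factor $\E_{i,j}$ that is passed contributes $\chi(\beta,\alpha_{a_j})\chi(\beta,\beta-\alpha_{a_j})=q_\beta$.
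\end{proof}

\section{The Lyndon basis and the central elements}

\noindent{\it 3.1.} Order words first by length and then lexicographically. For a family $\cc=(c_\beta)$ of nonnegative integers put
\[
\E^\cc=\prod_\beta\E_\beta^{c_\beta},\qquad w_\cc=\prod_\beta w_\beta^{c_\beta},
\]
both in decreasing order of $\beta$. The word $w_\cc$ determines $\cc$, because its factors $w_\beta$ begin exactly at the letters that exceed no earlier letter.

\begin{lemm}\label{tri}
$\pa_w\E^\cc=0$ for $w>w_\cc$, and $\pa_{w_\cc}\E^\cc\in\K^*\prod_\beta(c_\beta)_{q_\beta}!$. The same holds if the powers $\E_\beta^{c_\beta}$ are multiplied in any other order.
\end{lemm}

\begin{proof}
We may assume that $w\ge w_\cc$ has the same length as $w_\cc$. By \eqref{leib} and Lemma \ref{der}, $\pa_k$ acts on a product of root vectors by erasing a final letter $k$ from one factor, in all possible ways. So $\pa_w\E^\cc$ is a sum over the ways of obtaining $w$ by shuffling the factors of $w_\cc$.

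Consider such a shuffle, and let $w_{i,j}$ be the first factor of $w_\cc$. Every factor begins with a letter $\le i$, and those beginning with $i$ are prefixes of $w_{i,j}$. Hence $w$ begins with $i$. Suppose that $w$ begins with $a_i\cdots a_{t-1}$, all taken from one factor, where $t\le j$. The next letter is at least $a_t>i$, so it cannot open a new factor. It therefore continues the same factor and equals $a_t$. Thus $w$ begins with an unbroken copy of $w_{i,j}$. Deleting it and repeating, we find that $w=w_\cc$ and that the factors are erased whole, one after another.

Erasing a copy of $\E_\beta$ that has a product $X$ on its left contributes the nonzero scalar $\chi(X,\E_\beta)\,\pa_{w_\beta}\E_\beta$. Summing over $c$ adjacent copies gives a nonzero multiple of $(c)_{q_\beta}$. Induction on $\sum c_\beta$ gives the stated value.
\end{proof}

\begin{theorem}\label{pbw}
The monomials $\E^\cc$ form a basis of $U^+$.
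\end{theorem}

\begin{proof}
When the brackets in $\E_{i,j}$ are expanded, the only term that begins with $e_i$ is $e_{w_{i,j}}$. So $\E_{i,j}$ is $e_{w_{i,j}}$ plus larger words, and $\E^\cc$ is $e_{w_\cc}$ plus larger words.

Let $w$ be a word not of the form $w_\cc$. Cut it from left to right into pieces $w_{i,j}$, each as long as possible. Some piece $w_{i,j}$ is followed by a piece belonging to a larger root. Hence $w$ contains either $w_{i,j}k$ with $k>i$ and $k\ne a_{j+1}$, or $w_{i,j}w_{i,j+1}$. These are the smallest words in the relations of Lemmas \ref{path} and \ref{adj}, where they have coefficient $1$. So $e_w$ is a combination of larger words of the same degree. By downward induction on $w$ in each degree, the $\E^\cc$ span $U^+$.

If $r,s$ are algebraically independent, no factorial in Lemma \ref{tri} vanishes, so the $\E^\cc$ are linearly independent. In general, each homogeneous component of $U^+$ is the cokernel of a matrix over $\mathbb Z[r^{\pm1},s^{\pm1}]$ given by \eqref{serre}. Specialization cannot raise the rank of a matrix. So the dimension of the component is at least its generic value, which is the number of $\E^\cc$ of that degree.
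\end{proof}

\noindent{\it 3.2.} From now on $r,s$ are roots of unity, and $\ell$ is the least common multiple of their orders. Let $m_\beta$ be the order of $q_\beta$, and let
\[
Z=\bigcap_k\ker\pa_k\subset U^+ .
\]
By \eqref{leib}, $Z$ is a graded subalgebra, and $\pa_w(xz)=\pa_w(x)z$ for $z\in Z$. By Lemma \ref{der}, $Z$ contains every $\E_\beta^{m_\beta}$. The following proposition is the heart of the proof.

\begin{prop}\label{ker}
$(1)$ $Z$ is spanned by the $\E^\cc$ with $m_\beta\mid c_\beta$ for all $\beta$.

$(2)$ Every homogeneous $z\in Z$ satisfies $ze_j=\chi(z,e_j)e_jz$ and $zf_j=f_jz$ for all $j$.
\end{prop}

\begin{proof}
(1) Let $Z_0\subset Z$ be the span in question. Let $R$ be the span of the $\E^\cc$ with $c_\beta<m_\beta$ for all $\beta$. We claim that multiplication $R\ot Z\to U^+$ is injective. Consider a sum $\sum\E^\cc z_\cc$ over such $\cc$, with $z_\cc\in Z$ not all zero. Choose the largest $w_\cc$ for which $z_\cc\ne0$. By Lemma \ref{tri}, $\pa_{w_\cc}$ sends the sum to a nonzero multiple of $z_\cc$. This proves the claim.

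By Theorem \ref{pbw} and division with remainder, the subspace $R\ot Z_0$ already has the same dimension as $U^+$ in every degree. Hence $Z=Z_0$.

(2) The order $d>1$ of $q^2$ divides every $m_\beta$. So by (1), $Z$ is zero in all degrees outside $dQ$. Now $[e_j,z]\in Z$, because \eqref{leib} gives
\[
\pa_k(e_jz)=\delta_{jk}\,z,\qquad \pa_k(ze_j)=\delta_{jk}\,\chi(z,e_j)\,z .
\]
Also $\pa_j'z\in Z$, by \eqref{coass}. These two elements have degrees $|z|\pm\alpha_j\notin dQ$, so both vanish. The first assertion is $[e_j,z]=0$, and the second follows from \eqref{comm}.
\end{proof}

\noindent{\it 3.3.} Put $\ell_\beta=\ell/\gcd(\ell,(\beta,\beta))$. If $\ell$ is odd, then $\ell_\beta=\ell$ for all $\beta$.

\begin{theorem}\label{cen}
The elements $\E_\beta^{\ell_\beta}$, $\F_\beta^{\ell_\beta}$, $\om_i^\ell-1$ and $\om_i'^\ell-1$ are central in $U$.
\end{theorem}

\begin{proof}
Since $\chi^\ell=1$, the last two families are central. Next, the characters $\chi(\ell_\beta\beta,\cdot)$ and $\chi(\cdot,\ell_\beta\beta)$ are trivial. This is clear if $\ell_\beta=\ell$. Otherwise $\beta$ is long, so its coefficient of $\alpha_n$ is even, and every $q_{ij}$ other than $q_{nn}$ is a monomial in $r^2,s^2$.

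It follows that $\E_\beta^{\ell_\beta}$ commutes with $U^0$. It also follows that $m_\beta\mid\ell_\beta$, so $\E_\beta^{\ell_\beta}\in Z$. By Proposition \ref{ker} (2) it commutes with the $e_j$ and $f_j$. Apply $\tau$ to obtain the statement for $\F_\beta^{\ell_\beta}$.
\end{proof}

\section{The restricted quantum group}

\noindent{\it 4.1.} For odd $\ell$, the following is \cite[Definition 4.1]{HW}.

\begin{defi}\label{res}
Let $I$ be the ideal of $U$ generated by the elements listed in Theorem \ref{cen}. The \emph{restricted two-parameter quantum group} is $\uu=\uu_{r,s}=U/I$.
\end{defi}

\begin{theorem}\label{main}
$(1)$ Put $\F^{\cc}=\tau(\E^\cc)$. The elements $\E^\cc\om_\mu\om'_\nu\F^{\cc'}$, with $c_\beta,c'_\beta<\ell_\beta$ and $\mu,\nu\in Q/\ell Q$, form a basis of $\uu$. In particular, $\dim\uu=\ell^{2n^2+2n}$ when $\ell$ is odd.

$(2)$ $I$ is a Hopf ideal if and only if $rs^{-1}$ has order $\ell$. In that case $\uu$ is a finite-dimensional Hopf algebra.
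\end{theorem}

\begin{proof}
(1) By Theorem \ref{pbw}, the elements $\E^\cc\om_\mu\om_\nu'\F^{\cc'}$ with unrestricted exponents form a basis of $U$. The generators of $I$ are central. So $I$ is spanned by the basis elements with some $c_\beta$ or $c_\beta'$ at least $\ell_\beta$, together with the differences of basis elements that agree up to changing $\mu,\nu$ modulo $\ell Q$. This gives (1).

(2) Suppose that $q$ has order $\ell$. Then $m_\beta=\ell_\beta$, so the part $Z_+$ of $Z$ of nonzero degree lies in $I$ by Proposition \ref{ker} (1). By \eqref{coass} we have $\uD Z\subset Z\ot U^+$. Hence, for homogeneous $z\in Z_+$,
\begin{equation}\label{cop}
\Delta(z)\in\om_{|z|}\ot z+Z_+U^0\ot U^+\subset U\ot I+I\ot U .
\end{equation}
Applying $x\ot y\mapsto xS(y)$ and using $\vn(z)=0$ gives $\om_{|z|}S(z)\in Z_+U$, so $S(z)\in I$. This deals with the generators $\E_\beta^{\ell_\beta}$, and $\tau$ deals with the $\F_\beta^{\ell_\beta}$. The remaining generators have the form $g-1$ with $g$ group-like. So $I$ is a Hopf ideal.

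Suppose instead that $q$ has order $m<\ell$. By the $q$-binomial theorem,
\[
\Delta(e_n^\ell)=\bigl(e_n^m\ot1+\om_n^m\ot e_n^m\bigr)^{\ell/m},
\]
and the two summands commute. The component of bidegree $((\ell-m)\alpha_n,m\alpha_n)$ is $(\ell/m)\,e_n^{\ell-m}\om_n^m\ot e_n^m$. This is nonzero in $\uu\ot\uu$ by (1), so $I$ is not a coideal.
\end{proof}

\noindent{\it Remark.} The second case does occur with $\ell$ odd. For instance, take $s$ of order $15$ and $r=s^4$.

\pt{4.2} \emph{In the rest of the paper $q$ has order $\ell$.} Let $\uu^\pm$ be the images of $U^\pm$ in $\uu$. The $\pa_k$ descend to $\uu^+=U^+/U^+Z_+$. Given a nonzero $x\in\uu^+$, apply Lemma \ref{tri} to the largest $w_\cc$ in its expansion. We obtain:
\begin{equation}\label{nd}
\text{if $0\ne x\in\uu^+$, then $\vn(\pa_wx)\ne0$ for some word $w$.}
\end{equation}

\section{Isomorphisms of $\uu_{r,s}$}

\noindent{\it 5.1.} This section follows the method of \cite[Section 5]{HW}, with \eqref{nd} in place of the coproduct formulas. Let $\Gamma\subset\uu$ be the group generated by the $\om_i$ and $\om_i'$.

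\begin{lemm}\label{prim}
$\uu$ is pointed, its group of group-like elements is $\Gamma$, and every skew-primitive element lies in the span of the $g$, $e_ig$, $f_ig$ $(g\in\Gamma)$.
\end{lemm}

\begin{proof}
Give $xgy\in\uu^+\Gamma\uu^-$ the bidegree $(h,h')$, where $h$ counts the $e$'s in $x$ and $h'$ counts the $f$'s in $y$. This is a coalgebra grading with zero component $\K\Gamma$, which proves the first two assertions.

Let $v=\sum x_tg_ty_t$ be skew-primitive of bidegree $(h,h')\ne(1,0)$, with $h\ge1$ and the $g_ty_t$ linearly independent. Then $\Delta(v)$ has no component whose left factor has bidegree $(1,0)$. Hence $\sum_t\pa_k(x_t)g_ty_t=0$ for all $k$, and so $v=0$ by \eqref{nd}. The case $h'\ge1$ follows by $\tau$.
\end{proof}

\noindent{\it 5.2.} Let $(r',s')$ satisfy the same hypotheses as $(r,s)$, with the same $\ell$. We mark the data of $\uu_{r',s'}$ with a tilde.

\begin{theorem}
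The Hopf algebra isomorphisms $\varphi:\uu_{r,s}\to\uu_{r',s'}$ are exactly the following maps, where $\zeta=\pm1$ and $t_i\in\K^*$.
\begin{enumerate}
\item $(r',s')=\zeta(r,s)$, and $\varphi$ sends $\om_i,\om_i',e_i,f_i$ to $\tilde\om_i$, $\tilde\om_i'$, $t_i\tilde e_i$, $\zeta^{\delta_{in}}t_i^{-1}\tilde f_i$.
\item $(r',s')=\zeta(s,r)$, and $\varphi$ sends them to $\tilde\om_i'^{-1}$, $\tilde\om_i^{-1}$, $t_i\tilde f_i\tilde\om_i'^{-1}$, $\zeta^{\delta_{in}}t_i^{-1}\tilde\om_i^{-1}\tilde e_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $X_i=e_i$, $g_i=\om_i$, $X_{-i}=f_i\om_i'^{-1}$ and $g_{-i}=\om_i'^{-1}$. Then $\Delta(X_a)=X_a\ot1+g_a\ot X_a$ and $g_aX_b=p_{ab}X_bg_a$, where
\[
p_{ij}=p_{-j,i}=q_{ij},\qquad p_{i,-j}=p_{-j,-i}=q_{ij}^{-1}.
\]
By Lemma \ref{prim}, the solutions of $\Delta(v)=v\ot1+g\ot v$ are spanned by $1-g$ and, if $g=g_a$, by $X_a$. Since $p_{aa}\ne1$, an isomorphism must satisfy $\varphi(g_a)=\tilde g_{\pi a}$ and $\varphi(X_a)\in\K^*\tilde X_{\pi a}$, for a permutation $\pi$ with $\tilde p_{\pi a,\pi b}=p_{ab}$.

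Join $a\ne b$ when $p_{ab}p_{ba}\ne1$. This gives two paths, $1,\dots,n$ and $-1,\dots,-n$. The ends $a=\pm n$ are the only vertices with a neighbour $b$ such that $p_{aa}p_{ab}p_{ba}\ne1$. Hence $\pi=\pm\id$. The equalities $\tilde p_{\pi a,\pi b}=p_{ab}$ then amount to $(r',s')=\zeta(r,s)$ or $(r',s')=\zeta(s,r)$, respectively. Finally, \eqref{ef} is preserved exactly when the scalars are as stated.

Conversely, applying $S$ turns the Serre relations for the $f_i$ into $(\ad_lX_{-i})^{N_{ij}}X_{-j}=0$. So both formulas respect all the defining relations, and they define Hopf surjections $U_{r,s}\to\uu_{r',s'}$. By \eqref{cop} and induction on the degree, the image of each homogeneous $z\in Z_+$ is skew-primitive, hence zero by Lemma \ref{prim}. The same argument applies to $\tau(Z_+)$. Thus the surjection factors through $\uu_{r,s}$, and it is bijective by Theorem \ref{main} (1).
\end{proof}

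\section{$\uu_{r,s}$ as a Drinfel'd double}

\noindent{\it 6.1.} Let $\mathcal B=U^+\K[\om_i^{\pm1}]$ and $\mathcal B'=U^-\K[\om_i'^{\pm1}]$, and let $\bb,\bb'$ be their images in $\uu$. By \cite[Proposition 2.3, Theorem 2.5]{BGH}, there is a Hopf pairing of $(\mathcal B')^{\rm cop}$ with $\mathcal B$ whose only nonzero values on generators are
\[
\langle f_i,e_i\rangle=(s_i-r_i)^{-1},\qquad \langle\om_\mu',\om_\nu\rangle=\chi(\nu,\mu).
\]
Moreover, the cross relation of the double holds in $U$: for $a\in\mathcal B$ and $b\in\mathcal B'$,
\begin{equation}\label{cross}
\sum\langle b_{(1)},a_{(1)}\rangle\,b_{(2)}a_{(2)}=\sum a_{(1)}b_{(1)}\langle b_{(2)},a_{(2)}\rangle .
\end{equation}

\noindent{\it 6.2.} Write $r=\theta^y$ and $s=\theta^z$, with $\theta$ a primitive $\ell$th root of unity.

\begin{theorem}\label{dbl}
If $2^{n-1}(y^n+(-1)^nz^n)$ is prime to $\ell$, then $\uu\cong D(\bb)$ as Hopf algebras.
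\end{theorem}

\begin{proof}
The kernels of $\mathcal B\to\bb$ and $\mathcal B'\to\bb'$ are coideals. Each pairs trivially with the algebra generators of the opposite side, hence with that whole side. So the pairing descends to $\bb'\times\bb$. For $x\in\uu^+$, the definition of $\pa_k$ gives
\[
\langle f_{k_t}\cdots f_{k_1}\om_\mu',\,x\om_\nu\rangle=\chi(\nu,\mu)\,\vn(\pa_{k_1\cdots k_t}x)\prod_{j=1}^t(s_{k_j}-r_{k_j})^{-1}.
\]
By \eqref{nd}, the pairing is therefore nondegenerate as soon as $\chi$ is nondegenerate on $Q/\ell Q$.

The exponents of $\theta$ in $(q_{ij})$ form a tridiagonal matrix. Its determinant satisfies $d_n=2(y-z)d_{n-1}+4yz\,d_{n-2}$, with $d_0=1$ and $d_1=y-z$. So $d_n=2^{n-1}(y^n+(-1)^nz^n)$, which is a unit modulo $\ell$. Hence $(\bb')^{\rm cop}\cong\bb^*$. By Theorem \ref{main}, multiplication $\bb\ot\bb'\to\uu$ is a coalgebra isomorphism, and \eqref{cross} identifies the product of $\uu$ with that of $D(\bb)$.
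\end{proof}

\section{Integrals and ribbon elements}

\noindent{\it 7.1.} The integrals can be read off from the grading; compare Burciu \cite{Bu}. Let $G\cong Q/\ell Q$ be the group generated by the $\om_i$ in $\bb$. As in Lemma \ref{prim}, it is the group of group-like elements of $\bb$. Put
\[
\sigma=\sum_\beta(\ell_\beta-1)\beta,\qquad t=\sum_{g\in G}g,\qquad x=\prod_\beta\E_\beta^{\ell_\beta-1},
\]
where the product is taken in any order.

The distinguished group-like elements $\gamma\in\bb^*$ and $g_0\in\bb$ are defined by $\Lambda a=\gamma(a)\Lambda$ and $\xi\lambda=\xi(g_0)\lambda$. Here $\Lambda$ is a nonzero left integral of $\bb$, and $\lambda$ is a nonzero right integral of $\bb^*$.

\begin{prop}\label{int}
$tx$ is a nonzero left integral of $\bb$, and $xt$ is a nonzero right integral. Moreover $\gamma(e_k)=0$, $\gamma(\om_\mu)=\chi(\mu,\sigma)^{-1}$ and $g_0=\om_\sigma$.
\end{prop}

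\begin{proof}
By Lemma \ref{tri}, $x\ne0$. By Theorem \ref{main} (1), $x$ spans $\uu^+_\sigma$, and $\bb$ is zero in each degree $\sigma+\alpha_k$. So every $e_k$ annihilates $tx$ and $xt$ from both sides. Also $\om_\mu t=t=t\om_\mu$ and $tx\,\om_\mu=\chi(\mu,\sigma)^{-1}tx$. This gives the integrals and $\gamma$.

Let $\lambda(a)$ be the coefficient of $x$ in $a\in\bb$. Only the degree $\sigma$ contributes to it, and
\[
\Delta(x\om_\mu)=x\om_\mu\ot\om_\mu+\dots+\om_{\sigma+\mu}\ot x\om_\mu,
\]
where the omitted terms have neither factor in degree $\sigma$. Hence $(\lambda\ot\id)\Delta(a)=\lambda(a)1$ and $(\id\ot\lambda)\Delta(a)=\lambda(a)\om_\sigma$. So $\lambda$ is a right integral and $g_0=\om_\sigma$.
\end{proof}

\noindent{\it 7.2.} We use the criterion of Kauffman-Radford \cite[Theorem 3]{KR}. The double $D(\bb)$ has a quasi-ribbon element if and only if $g_0=h^2$ and $\gamma=\delta^2$ for some group-like $h\in\bb$ and $\delta\in\bb^*$. It has a ribbon element if and only if $h$ and $\delta$ can be chosen so that, in addition,
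\begin{equation}\label{kr}
S^2(a)=\sum\delta^{-1}(a_{(1)})\,h\,a_{(2)}\,h^{-1}\,\delta(a_{(3)})\qquad(a\in\bb).
\end{equation}

\begin{theorem}
The following are equivalent: {\rm(i)} $D(\bb)$ has a quasi-ribbon element; {\rm(ii)} $D(\bb)$ has a ribbon element; {\rm(iii)} $\ell$ is odd. In particular, $\uu$ is a ribbon Hopf algebra under the hypothesis of Theorem \ref{dbl}.
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). If $\ell$ is even, the coefficient of $\alpha_1$ in $\sigma$ is $(\ell-1)+(2n-2)(\ell/2-1)$, which is odd. Then $g_0$ is not a square in $G$, so (i) fails.

If $\ell$ is odd, then $\sigma=(\ell-1)\,2\rho$, where $2\rho$ is the sum of the positive roots. So $\nu=\sigma/2$ lies in $Q$. Put $h=\om_\nu$, $\delta(e_k)=0$ and $\delta(\om_\mu)=\chi(\mu,\nu)^{-1}$. Then $h^2=g_0$ and $\delta^2=\gamma$. Both sides of \eqref{kr} are algebra maps that fix $G$. For $a=e_k$, the right side is
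\[
\chi(\alpha_k,\nu)\chi(\nu,\alpha_k)\,e_k=q^{(\sigma,\alpha_k)}e_k=q^{-(\alpha_k,\alpha_k)}e_k=\om_k^{-1}e_k\om_k=S^2(e_k).
\]
So (ii) holds. Finally, the hypothesis of Theorem \ref{dbl} forces $\ell$ to be odd, since $n\ge2$.
\end{proof}

\end{document}
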